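\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\ma}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\ddc}{dd^c}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\title[Sheets and handles of envelopes]{Sheets and handles of envelopes of holomorphy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32D10; 32Q28; 32E20; 32U20; 32V15}
\keywords{envelopes of holomorphy, Stein fillings, polynomial hulls, Betti numbers, Bergman kernel}

\begin{document}

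\begin{abstract}
Let $G$ be a relatively compact domain in an $n$-dimensional Stein
manifold, and suppose that $N$ balls of radius $\eps$ cover its
boundary. We prove that the natural map from the envelope of
holomorphy of $G$ to that of its $\eps$-neighbourhood factors through
a compact Stein domain with at most $CN|\log\eps|^n$ handles and at
most as many sheets. So the topology of the envelope that survives a
small enlargement is nearly linear in the size of the domain. The
number of handles is optimal up to the logarithmic factor, and the
same bound holds for polynomial hulls. For Stein fillings we obtain a
linear estimate which involves neither an enlargement nor the ambient
manifold. A Stein domain of dimension at least two whose boundary has
bounded geometry can be built from a number of handles that is at most
a constant times the contact volume of the boundary.
\end{abstract}

\maketitle

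\setcounter{section}{-1}
\section{Introduction}

A domain $G$ in a Stein manifold determines its envelope of holomorphy
$\widetilde G$. How large and how complicated the envelope can be is
nevertheless hard to read off from $G$. In the paper \cite{J}, which
describes $\widetilde G$ by analytic discs with boundary in $G$,
J\"oricke singles out this problem. She asks about the number of
sheets and about the topological invariants of the envelope. As a
special case she asks for an estimate of the second Betti number of a
Stein filling in terms of its boundary. Here $G$ is a collar of the
boundary, and the envelope is the filling.

The classical results concern degree one. By Kerner \cite{Ke} the map
$\pi_1(G)\to\pi_1(\widetilde G)$ is onto, and by Royden \cite{Roy} the
first cohomology of $\widetilde G$ injects into that of $G$. Further
topological control is obstructed by examples. A bounded domain in
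$\C^2$ may have an envelope with infinitely many sheets (see \cite{HP},
and \cite{FZ} for earlier constructions). For some contact
three-manifolds the Betti numbers of the Stein fillings are bounded
\cite{St,LMY}, but Baykur and Van Horn-Morris \cite{BV} found others
for which they are not.

We show that both problems have a quantitative answer once the topology
of $G$ is replaced by its size. For an arbitrary bounded domain we
estimate those sheets and homology classes of $\widetilde G$ which
survive when $G$ is enlarged by $\eps$. Up to a power of $|\log\eps|$,
their number is at most the number of $\eps$-balls needed to cover
$\bd G$. This holds although the envelope itself may require many more
such balls. For Stein fillings no enlargement is necessary, and the
number of handles is at most linear in the volume of the boundary.
Nothing is assumed about the geometry of the interior.

Both proofs map the unknown manifold into a projective space by a
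Bergman kernel and count the critical points of a random function. The
count is bounded by a Monge--Amp\`ere mass, and the mass can be
estimated inside $G$. Several ingredients are borrowed. Counting
critical points by curvature integrals goes back to Chern and Lashof
\cite{CL}; for random holomorphic sections see \cite{DSZ}. The Bergman
embedding is Kobayashi's \cite{Ko}. For fillings the mass is estimated
by an inequality of X.~Wang \cite{W}. The compact model for our results
is the bound for the Betti numbers of a projective manifold by its
degree (see \cite{LV}).

The idea of counting only persistent topology has been used for zero
sets and sublevel sets of entire maps in \cite{BPPSS}. The
Monge--Amp\`ere capacity relative to the envelope also governs the
metric entropy of spaces of holomorphic functions \cite{Fi}. For
fillings of dimension two, Epstein \cite{Ep} relates signature and Euler
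characteristic to relative indices of Szeg\H o projectors. We know of
no earlier estimate, for general domains or fillings, of the kind given
below.

\section{Statement of results}

Let $X$ be a connected Stein manifold of dimension $n$. We regard it as
a closed submanifold of some $\C^m$ and give it the induced Riemannian
metric. For $E\subset X$ let $E_\eps$ be the open $\eps$-neighbourhood
of $E$ in $X$. We write $\B$ for the unit ball of $\C^n$, and
$\ddc=i\bd\bar\bd$.

A Riemann domain over $X$ is a complex manifold $\Omega$, not
necessarily connected, with a locally biholomorphic map
$\pi:\Omega\to X$. A subset of $\Omega$ has \emph{at most $k$ sheets} if
it meets each fibre of $\pi$ in at most $k$ points. By a \emph{compact
Stein domain with at most $k$ handles} we mean a compact regular
sublevel set of a strictly plurisubharmonic Morse function on an open
subset of $\Omega$, containing at most $k$ critical points.

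The envelope of holomorphy $\widetilde G$ of a domain $G\subset X$ is a
Stein Riemann domain over $X$ which contains $G$. An inclusion
$G\subset G'$ extends to a natural map $\widetilde G\to\widetilde{G'}$
over $X$ (see \cite{Ro}). This map need not be injective.

We measure the size of a set as follows.

\begin{definition}
A cell in an open set $V\subset X$ is the image of $\overline\B$ under
an injective holomorphic map $2\B\to V$. For a compact set
$E\subset X$, let $N(E,\eps)$ be the least number of cells in
$E_{\eps/2}$ that cover $E_{\eps/4}$.
\end{definition}

Fix a compact set $L\subset X$, and let $0<\eps<1/2$. Unless stated
otherwise, $C$ and $c$ denote positive constants that depend only on
$X$ and $L$. If $L$ is the closed unit ball of $X=\C^n$, they depend
only on $n$.

\begin{lemma}\label{L:cover}
If a compact set $E\subset L$ is covered by $N$ balls of radius $\eps$,
then $N(E,\eps)\le CN$. If $E$ is a compact real hypersurface of class
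$C^2$, then $N(E,\eps)=O(\eps^{-n})$ as $\eps\to0$.
\end{lemma}

The following theorem is our main result on envelopes.

\begin{theorem}\label{T:env}
Let $G\subset L$ be a domain and $N=N(\bd G,\eps)$. The image of the
natural map $\widetilde G\to\widetilde{G_\eps}$ is contained in a
compact Stein domain $W\subset\widetilde{G_\eps}$ with at most
$CN|\log\eps|^n$ handles and at most $CN|\log\eps|^n$ sheets.
\end{theorem}

No regularity of $G$ is required. Some enlargement of $G$ is then
unavoidable, since $\widetilde G$ may have infinitely many sheets or
infinite Betti numbers.

\begin{corollary}\label{C:env}
Each of the following quantities is at most $CN|\log\eps|^n$:
\begin{itemize}
\item[(1)] the rank of $H_*(\widetilde G)\to H_*(\widetilde{G_\eps})$,
with coefficients in any field;
\item[(2)] the volume of the image of $\widetilde G$ in
$\widetilde{G_\eps}$;
\item[(3)] for any holomorphic function $f$ on $G_\eps$, the number of
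values that the continuation of $f|_G$ to $\widetilde G$ takes over a
point of $X$.
\end{itemize}
\end{corollary}

Stens\o nes asked about the number of sheets and the volume of the
envelope of a smoothly bounded domain \cite[Problem 3.3.1]{BFGK}. For
the part of the envelope that survives an enlargement we get the
following rate.

\begin{corollary}\label{C:smooth}
If $G$ is relatively compact and has $C^2$ boundary, then the
quantities in Corollary \ref{C:env}, and the numbers of handles and
sheets of $W$, are $O(\eps^{-n}|\log\eps|^n)$ as $\eps\to0$.
\end{corollary}

Note that the exponent of $1/\eps$ is half the real dimension of $X$.
Theorem \ref{T:env} is a special case of a statement about holomorphic
hulls.

\begin{theorem}\label{T:hull}
Let $E\subset L$ be a non-empty compact set and $N=N(E,\eps)$. Let
$\Omega$ be a Stein Riemann domain over $X$ whose projection has a
holomorphic section over $E_\eps$, and identify $E_\eps$ with its image.
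Then the $\mathcal O(\Omega)$-hull of $E$ is contained in a compact
Stein domain $W\subset\Omega$ with at most $CN|\log\eps|^n$ handles and
at most $CN|\log\eps|^n$ sheets. The constant does not depend on
$\Omega$.
\end{theorem}

\begin{corollary}\label{C:poly}
Let $E\subset\overline\B$ be a compact set covered by $N$ balls of
radius $\eps$. Between the polynomial hulls of $E$ and of
$\overline{E_\eps}$ there lies a compact Stein domain with at most
$C_nN|\log\eps|^n$ handles.
\end{corollary}

The first example shows that the number of handles is optimal up to
the logarithm. This remains so if one considers only homology classes
that are created by analytic continuation.

\medskip
\noindent{\bf Example 1.} Let $n\ge2$. Divide an open square in $\C$
into $k^2$ squares of side $10\eps$. Remove the closed disc of radius
$3\eps$ about the centre of each, and call the result $D$. Join each
disc by a horizontal segment to its left neighbour, or to the left side
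of the big square. Let $\Sigma\subset D$ be the union of these
segments, and put $G=D^n\setminus\Sigma^n$. For $k\eps$ small, $G$ can
be placed in the unit ball, and $N\le Ck^{2n}$.

Locally $\Sigma^n$ is a translate of $\R^n$, so it is removable and
$\widetilde G=D^n$. The envelope of $G_\eps$ projects into the Stein
domain $(D_\eps)^n$, and $D^n\to(D_\eps)^n$ is a homotopy equivalence.
Hence $H_n(\widetilde G)\to H_n(\widetilde{G_\eps})$ has rank $k^{2n}$.
On the other hand, $D\setminus\Sigma$ is contractible. By the K\"unneth
formula $H_*(D^n,G)$ is concentrated in degree $n$ and $H_n(D^n)$ maps
isomorphically onto it. So $H_n(G)=0$.

\medskip
The number of sheets can also grow like a power of $1/\eps$, as a
spiral Hartogs domain of the classical kind shows. We do not claim that
our bound for the number of sheets is sharp.

\medskip
\noindent{\bf Example 2.} Let $\eps=1/(100k)$, and let $G\subset\C^2$
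consist of the points $(z,w)=(e^\zeta,w)$ with
\[
|\Re\zeta|<1,\qquad 0<\Im\zeta<2\pi k,\qquad
\Bigl||w|-\frac{\Im\zeta}{2\pi k}\Bigr|<\frac1{10k}.
\]
The branch of $\log z$ whose imaginary part is within $1$ of
$2\pi k|w|$ is holomorphic on $G_\eps$. For small $\Im\zeta$ the fibres
of $G$ are discs. So the Laurent series in $w$ of a holomorphic
function on $G$ has no negative terms, and the function extends to the
filled fibres over the whole $\zeta$-rectangle. Thus $\log z$ takes $k$
values over the point $(-1,0)$.

\medskip
We turn to Stein fillings. Let $\Omega$ now be a relatively compact
domain with smooth boundary in a Stein manifold $X$. Let $\rho$ be a
smooth defining function, so that $\Omega=\{\rho<0\}$.

\begin{definition}\label{D:bg}
Let $A\ge1$. We say that $\rho$ has $A$-bounded geometry along
$\bd\Omega$ if for each $p\in\bd\Omega$ there is an injective
holomorphic map $\varphi_p:\B\to X$ with $\varphi_p(0)=p$, such that
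$\rho_p=\rho\circ\varphi_p$ satisfies on $\B$
\[
\|\rho_p\|_{C^2}\le A,\qquad |d\rho_p|\ge1,\qquad
\ddc\rho_p\ge\ddc|z|^2 .
\]
\end{definition}

Every strictly pseudoconvex domain has such a defining function, with
$A$ depending only on $n$. Indeed, start with any $\rho$. At a boundary
point choose coordinates $(z',w)$ in which
$\rho=\Re w+|z'|^2+O(|w|^2+|w||z'|+|z'|^3)$. Magnify $z'$ by $\sqrt k$
and $w$ by $k$. Then $k\rho$ tends to $\Re w+|z'|^2$ in $C^2$, uniformly
in the boundary point. So a dimensional constant times $e^{k\rho}-1$
will do for large $k$. The price for a complicated boundary is a large
$k$, and hence a large volume in the next theorem.

\begin{theorem}\label{T:fill}
Let $n\ge2$, and let $\rho$ have $A$-bounded geometry along
$\bd\Omega$. Let $\theta$ be the contact form $d^c\rho|_{\bd\Omega}$.
Then the smooth manifold $\overline\Omega$ has a handle decomposition
with at most
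\[
C(n,A)\int_{\bd\Omega}\theta\wedge(d\theta)^{n-1}
\]
handles. In particular, this number bounds the sum of the Betti numbers
of $\Omega$ over any field.
\end{theorem}

The bound depends only on a collar of the boundary. The manifold $X$
does not enter. For $n\ge3$, a theorem of Lazarev \cite{La} converts it
into a bound for the number of Weinstein handles after a Weinstein
homotopy, at the cost of two more handles.

The theorem fails for $n=1$: remove a coordinate disc from a compact
Riemann surface of large genus. It fails if $X$ is not Stein: blow up
many points of $\Omega$. By \cite{BV} the right-hand side cannot be
replaced by an invariant of the contact structure. Finally, linear
growth is optimal.

\medskip
\noindent{\bf Example 3.} Let $P$ be a plane domain with two holes. Let
$\Omega\Subset P^n$ be a strictly pseudoconvex domain for which the
inclusion is a homotopy equivalence, and choose $\rho$ as above. Pass
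to a connected $d$-fold covering of $P^n$. The constant $A$ is
unchanged, the volume is multiplied by $d$, and the preimage of
$\Omega$ has Euler characteristic $\pm d$.

\medskip
We leave two questions open.

\begin{question}
Can the factor $|\log\eps|^n$ be omitted in Theorem \ref{T:env}?
\end{question}

\begin{question}
Do the domains in Theorem \ref{T:fill} with given $n$, given $A$ and
bounded volume fall into finitely many diffeomorphism types?
\end{question}

\section{Plan of proof of the theorems}

Let $Y$ be a complex manifold of dimension $n$. Let $S=(s_0,\dots,s_q)$
be holomorphic sections of a line bundle which define an immersion
$Y\to\mathbb P^q$. In a local frame and local coordinates put
\[
\beta=\ddc\log|S|^2,\qquad
\gamma=\ddc\log|S\wedge\bd_1S\wedge\dots\wedge\bd_nS|^2 .
\]
These forms do not depend on the choices. The first is the induced
Fubini--Study metric. The second is semipositive and is induced by the
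Gauss map.

We identify real tangent vectors with vectors of type $(1,0)$. For a
semipositive form $\eta=i\sum\eta_{jk}\,dz_j\wedge d\bar z_k$ we write
$|v|_\eta^2=\sum\eta_{jk}v_j\bar v_k$. By $\nabla^2$ we denote the real
Hessian with respect to $\beta$. Let $\ma$ be a random
$(n+1)\times(q+1)$ matrix with independent standard complex Gaussian
entries, and let $\Ex$ denote expectation.

The first proposition is used for all three theorems. It is essential
that its constant does not depend on $q$.

\begin{proposition}\label{P:count}
Let $\eta\ge\beta+\gamma$ be a continuous $(1,1)$-form on $Y$. Let $f$
be a smooth real function such that
\begin{equation}\label{hess}
|\nabla^2f(v,w)|\le A_0\,(1+|df|_\beta)^2\,|v|_\eta\,|w|_\beta
\end{equation}
for all tangent vectors $v,w$. Then
\[
F=f+\log\bigl(1+|\ma S|^2/|S|^2\bigr)
\]
is almost surely a Morse function. The expected number of its critical
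points is at most $C(n,A_0)\int_Y\eta^n$.
\end{proposition}

The second proposition supplies the map $S$ for Theorem \ref{T:hull}.
Fix $R\ge1$ such that $L_1\subset\{|z|<R\}\subset\C^m$.

\begin{proposition}\label{P:map}
Let $E,\eps,N,\Omega$ be as in Theorem \ref{T:hull}. Let $K$ be the
$\mathcal O(\Omega)$-hull of $E$, and let $D\ge1$. There are open sets
$K\subset Y\Subset U\Subset\Omega$, with $E_{\eps/2}\subset U$ and
$|\pi|<R$ on $U$, and a holomorphic map $S=(1,\pi,h_1,\dots,h_l)$ near
$\overline U$, such that the following holds with $C=C(X,L,D)$.
\begin{itemize}
\item[(1)] If $v$ is smooth and plurisubharmonic on $U$ and
$0\le v\le\Lambda$, then $\int_Y(\ddc v)^n\le CN\Lambda^n$.
\item[(2)] On $\bd Y$ we have
$|S|^2\ge D\eps^{-2n}\sup_{E_{\eps/8}}|S|^2$.
\item[(3)] On $U$ we have $|S|+|dS|\le\eps^{-C}$. For each $x\in U$ the
projection $\pi$ has a holomorphic section through $x$ over the ball in
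$X$ with centre $\pi(x)$ and radius $\eps^C$.
\end{itemize}
\end{proposition}

With $f=\log|S|^2$ the function $F$ is strictly plurisubharmonic. By
(2), one of its sublevel sets separates $K$ from $\bd Y$. By (3), the
form $\eta$ can be chosen with a potential of size $|\log\eps|$. Then
(1) bounds its volume.

For fillings we use holomorphic $n$-forms instead of functions. The
reason is that the $L^2$ estimates for $n$-forms need no information
about the interior.

\begin{proposition}\label{P:forms}
In the situation of Theorem \ref{T:fill} there are constants $r,C$,
depending only on $n$ and $A$, and holomorphic $n$-forms
$S=(s_0,\dots,s_q)$ with the following properties. They define an
immersion into $\mathbb P^q$ of a neighbourhood of $\overline\Omega$
that contains all the sets $\varphi_p(r\B)$. In each chart $\varphi_p$,
on $r\B$, we have $\beta\ge C^{-1}\ddc|z|^2$ and
$\|\beta\|_{C^1}+\|\gamma\|_{C^0}\le C$.
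\end{proposition}

The canonical bundle may be non-trivial, so $\beta+\gamma$ need not
have a global potential. Its volume is estimated instead by the
following form of the inequality of Wang \cite{W}. This is the only
place where $n\ge2$ is needed.

\begin{proposition}\label{P:wang}
Let $n\ge2$, and let $\eta$ be a K\"ahler form near $\overline\Omega$
such that $\eta\le\lambda\,\ddc\rho$ at all points of $\bd\Omega$. Then
$\int_\Omega\eta^n\le\lambda^n\int_{\bd\Omega}\theta\wedge(d\theta)^{n-1}$.
\end{proposition}

\section{Counting critical points}

Fix $x\in Y$. A unitary change of coordinates in $\C^{q+1}$ affects
neither $\beta$, nor $\gamma$, nor the distribution of $\ma$. After
such a change
\begin{equation}\label{nf}
S=h\cdot(1,z,Q(z)),\qquad Q(0)=0,\quad dQ(0)=0 .
\end{equation}
Here $z=(z_1,\dots,z_n)$ are coordinates centred at $x$, and $h$ does
not vanish. The coefficients of $\beta$ are $\delta_{jk}+O(|z|^2)$. So
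at $x$ the norm $|\cdot|_\beta$ is the Euclidean one, and $\nabla^2$ is
the ordinary Hessian.

Up to the factor $h^{n+1}$, the vector
$S\wedge\bd_1S\wedge\dots\wedge\bd_nS$ equals
\[
\Bigl(1,0,Q-\sum z_j\bd_jQ\Bigr)\wedge(0,e_1,\bd_1Q)\wedge\dots\wedge(0,e_n,\bd_nQ),
\]
where $e_j$ is the standard basis of $\C^n$. Its squared norm is
$1+\sum_j|\bd_jQ|^2+O(|z|^4)$. Let $Q''$ be the second derivative of
$Q$ at $0$. We obtain at $x$
\begin{equation}\label{gauss}
|v|_\gamma^2=\sum_j|Q''(v,e_j)|^2,\qquad\text{hence}\qquad
|Q''(v,w)|\le|v|_\gamma|w|_\beta .
\end{equation}

\medskip
\noindent{\it Proof of Proposition \ref{P:count}.} Constants depend
only on $n$ and $A_0$. Using \eqref{nf}, write
\[
\ma S/h=a+\sum_jb_jz_j+\mathbf c\,Q(z).
\]
The vectors $a,b_1,\dots,b_n\in\C^{n+1}$ and the matrix $\mathbf c$ are
independent standard Gaussians. Put $g=F-f$ and $bz=\sum b_jz_j$. Then
\begin{multline}\label{exp}
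g=\log\bigl(1+|a|^2+2\Re\langle bz,a\rangle+|z|^2+|bz|^2
+2\Re\langle\mathbf cQ(z),a\rangle\bigr)\\
-\log(1+|z|^2)+O(|z|^3).
\end{multline}
Suppose $a\ne0$, and decompose $b_j=p_j\,a/|a|+b_j^\perp$ with
$b_j^\perp\perp a$. Given $a$, the vector $p=(p_j)$ is a standard
Gaussian in $\C^n$, independent of $b^\perp$ and $\mathbf c$. By
\eqref{exp},
\begin{equation}\label{grad}
\bd_jF(x)=\bd_jf(x)+\sigma p_j,\qquad
\sigma=\frac{|a|}{1+|a|^2}\le\frac12 .
\end{equation}

In particular, $\ma\mapsto dF(x)$ is a submersion where $\ma S(x)\ne0$.
So the pairs $(x,\ma)$ with $\ma S(x)\ne0$ and $dF(x)=0$ form a
manifold of the same dimension as the space of matrices. Almost every
$\ma$ is a regular value of the projection of this manifold to the
space of matrices. Also, for almost every $\ma$ the $n+1$ sections
$\ma S$ have no common zero on the $n$-dimensional manifold $Y$. For
such $\ma$ the function $F$ is Morse.

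The coarea formula, applied to the two projections of the same
manifold, gives the Kac--Rice formula. The expected number of critical
points is a dimensional constant times $\int_YI\,\beta^n$, where by
\eqref{grad}
\begin{equation}\label{KR}
I(x)=\Ex_a\Bigl[\sigma^{-2n}e^{-\tau^2}\,
\Ex\bigl(|\det\nabla^2F(x)|\ \big|\ a,\ p=-\bd f(x)/\sigma\bigr)\Bigr],
\qquad\tau=\frac{|\bd f(x)|}{\sigma}.
\end{equation}

We estimate the determinant row by row. After a unitary change of $z$
we may assume that $\eta$ is diagonal at $x$, with eigenvalues
$\lambda_j\ge1$. By \eqref{exp},
\[
|\nabla^2g(v,w)|\le C(1+|b|^2)|v||w|
+C\,\frac{|\langle\mathbf cQ''(v,w),a\rangle|}{1+|a|^2}.
\]
Under the conditioning in \eqref{KR} we have
$|b|^2=\tau^2+|b^\perp|^2$, and $|df|_\beta\le C\tau$. Use the real
basis $e_1,ie_1,\dots,e_n,ie_n$. By \eqref{hess}, each of the two rows
of $\nabla^2F$ that belong to $e_j$ and $ie_j$ has norm at most
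\[
C\lambda_j^{1/2}\bigl((1+\tau)^2+|b^\perp|^2+\xi_j\bigr),\qquad
\xi_j=\lambda_j^{-1/2}\sum_k
\frac{|\langle\mathbf cQ''(e_j,e_k),a\rangle|}{1+|a|^2}.
\]
Given $a$, the number $\langle\mathbf cQ''(e_j,e_k),a\rangle$ is a
centred complex Gaussian of variance $|Q''(e_j,e_k)|^2|a|^2$. By
\eqref{gauss} this is at most $\lambda_j|a|^2$. So all moments of
$\xi_j$ are bounded independently of $a$ and $q$, and so are those of
$|b^\perp|$.

The inequalities of Hadamard and H\"older now bound the conditional
expectation in \eqref{KR} by $C(1+\tau)^{4n}\prod\lambda_j$. The
function $e^{-\tau^2}(1+\tau)^{4n}$ is bounded. Moreover,
$\Ex\,\sigma^{-2n}$ is finite, because $a$ ranges over a space of real
dimension $2n+2$. Hence $I\beta^n\le C\prod\lambda_j\,\beta^n=C\eta^n$.
\hfill$\square$

\medskip
When $S$ consists of functions we need one more semipositive form,
\[
\gamma'=\ddc\log|\bd_1S\wedge\dots\wedge\bd_nS|^2 .
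\]

\begin{lemma}\label{L:log}
If $S$ consists of functions and $\eta\ge\beta+\gamma+\gamma'$, then
$f=\log|S|^2$ satisfies \eqref{hess} with $A_0=6$.
\end{lemma}

\begin{proof}
Multiplying $S$ by a constant, we may assume that $h=e^\ell$ in
\eqref{nf}, with $\ell(0)=0$. Let $\ell'$ and $\ell''$ be the
derivatives of $\ell$ at $0$. Since $f=2\Re\ell+|z|^2+O(|z|^4)$, we
have at $x$
\[
|df|=2|\ell'|,\qquad
\nabla^2f(v,w)=2\Re\ell''(v,w)+2\Re\langle v,w\rangle .
\]
Also $dS(w)=(\ell'w,w,0)$ and
\[
S''(v,w)=\bigl(\ell''(v,w)+\ell'v\,\ell'w,\ (\ell'v)w+(\ell'w)v,\ Q''(v,w)\bigr).
\]

Write the image of $S$ as a graph over its tangent space at $S(x)$. The
computation that gave \eqref{gauss} then shows that the normal
component of $S''(v,w)$ has norm at most $|v|_{\gamma'}|dS(w)|$. The
linear form $y\mapsto y_0-\ell'(y_1,\dots,y_n)$ vanishes on the tangent
space and has norm $(1+|\ell'|^2)^{1/2}$. Its value on $S''(v,w)$ is
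$\ell''(v,w)-\ell'v\,\ell'w$. Since
$|dS(w)|\le(1+|\ell'|^2)^{1/2}|w|$, we obtain
\[
|\ell''(v,w)|\le|\ell'|^2|v||w|+(1+|\ell'|^2)|v|_{\gamma'}|w|
\le2(1+|\ell'|^2)|v|_\eta|w| .
\]
This gives \eqref{hess}.
\end{proof}

\section{Proof of Proposition \ref{P:map}}

We use repeatedly the following consequence of the Oka--Weil theorem:
a holomorphic map from a neighbourhood of $K$ to a Euclidean space
attains its maximal norm over $K$ on $E$.

\medskip
\noindent{\it Step 1. The distance to the boundary.} Intersect a large
sublevel set of a plurisubharmonic exhaustion of $\Omega$ with
$\{|\pi|<R\}$. This gives a Stein open set $\Omega_1\Subset\Omega$ that
contains $K$ and $E_{3\eps/4}$.

By \cite{DG,Si} there is a holomorphic retraction $r:T\to X$ of a Stein
neighbourhood $T$ of $X$ in $\C^m$. (If $X=\C^m$, then $r$ is the
identity.) Choose $c_0\le1/2$ such that, for $p\in X$ with $|p|\le R$,
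the Euclidean ball of radius $c_0$ about $p$ lies in $T$ and
$|dr|\le1/c_0$ on it. Put
\[
Z=\{(x,z)\in\Omega_1\times T:\ \pi(x)=r(z),\ |z|<R+1\}.
\]
The projection $(x,z)\mapsto z$ makes $Z$ a Stein Riemann domain over
$\C^m$. We regard $\Omega_1$ as a submanifold of $Z$ by
$x\mapsto(x,\pi(x))$. Then $P(x,z)=x$ is a retraction of $Z$ onto
$\Omega_1$.

Let $\delta$ be the Euclidean distance to the boundary in $Z$. For
$s\le\delta(x)$ let $B(x,s)\subset Z$ be the schlicht ball with centre
$x$ and radius $s$. The function $\delta$ is $1$-Lipschitz along paths,
and $-\log\delta$ is plurisubharmonic by Oka's theorem (see
\cite[Section 5.4]{H}). Put $t=c_0\eps/8$. We note three facts.

\begin{itemize}
\item[(a)] We have $\delta\ge t$ on $E_{\eps/2}$. If $x\in E_{\eps/8}$,
then $P(B(x,t))\subset E_{\eps/4}$.
\item[(b)] If $x\in\Omega_1$ and $\delta(x)\ge t^2$, then
$\delta\circ P\ge t^2/2\ge t^3$ on $B(x,c_0t^2/2)$.
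\item[(c)] For each $s>0$ the set $\Omega_1\cap\{\delta\ge s\}$ is
compact.
\end{itemize}

For (a), use the section $z\mapsto(r(z),z)$ and the bound for $dr$. For
(b), note that $P$ maps a radius of the ball to a path of length at
most $t^2/2$ starting at $x$. For (c), let $x_j\in\Omega_1$ converge to
$x\in\Omega$, with $\delta(x_j)\ge s$. For large $j$ the ball
$B(x_j,s)$ gives a section of $\pi$ through $x_j$, with values in
$\Omega_1$, over a fixed small ball about $\pi(x)$ in $X$. By
uniqueness this section passes through $x$. So $x\in\Omega_1$.

\medskip
\noindent{\it Step 2. The weight.} The function
\[
b=\frac{-\log\delta}{|\log t|}-1
\]
is continuous and plurisubharmonic on $\Omega_1$, and $b\le0$ on
$E_{\eps/2}$. By (c), the set $U=\{b<1\}=\Omega_1\cap\{\delta>t^2\}$ is
relatively compact in $\Omega_1$, and $b=1$ on $\bd U$.

Let $\Gamma$ be a union of $N$ cells in $E_{\eps/2}$ that covers
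$E_{\eps/4}$. On $U$ let $u$ be the upper semicontinuous regularization
of
\[
\sup\{w:\ w\text{ plurisubharmonic on }U,\ w\le1,\ w|_\Gamma\le0\}.
\]
Then $u$ is plurisubharmonic, $\max(b,0)\le u\le1$, and $u=0$ on
$E_{\eps/4}$. In particular $u\to1$ at $\bd U$. So setting $u=b$ on
$\Omega_1\setminus U$ extends $u$ to a plurisubharmonic function on
$\Omega_1$, with $u\le\max(1,b)$.

By Bedford and Taylor \cite{BT}, the measure $(\ddc u)^n$ vanishes on
$U\setminus\Gamma$. If $\varphi:2\B\to E_{\eps/2}$ defines one of the
cells, then $0\le u\circ\varphi\le1$. The Chern--Levine--Nirenberg
inequality (see \cite{BT}) bounds the mass of $(\ddc(u\circ\varphi))^n$
on $\overline\B$ by a dimensional constant. Therefore
\begin{equation}\label{cap}
\int_U(\ddc u)^n\le C_nN .
\end{equation}

Put $Y=\{u<1/2\}$. This set is open. It is contained in $\{b<1/2\}$, so
it is relatively compact in $U$. On $\bd Y$ we have $u\ge1/2$.

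We prove (1). We may assume $\Lambda>0$. The function
\[
w=\max\bigl(4\Lambda(u-1),\ v-2\Lambda\bigr)
\]
is bounded and plurisubharmonic on $U$. It equals $v-2\Lambda$ on the
open set $Y$, and it equals $4\Lambda(u-1)$ outside a compact subset of
$U$. By Stokes' theorem and \eqref{cap},
\[
\int_Y(\ddc v)^n\le\int_U(\ddc w)^n=(4\Lambda)^n\int_U(\ddc u)^n
\le CN\Lambda^n .
\]

\medskip
\noindent{\it Step 3. The map.} Let $k=\kappa|\log\eps|$, where
$\kappa$ will be chosen below. Consider the Hilbert space of
holomorphic functions on $Z$ that are square integrable with respect to
Lebesgue measure and the weight $e^{-ku\circ P}$. Let $(h_j)$ be an
orthonormal basis and put $\mathcal K=\sum|h_j|^2$. So $\mathcal K(x)$
is the squared norm of evaluation at $x$.

The Ohsawa--Takegoshi theorem \cite{OT} extends a holomorphic function
from a coordinate hyperplane section of a Stein Riemann domain over a
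bounded set to the whole domain. It increases the $L^2$ norm with any
plurisubharmonic weight by at most a factor that depends only on the
bounded set. Start with the function on the fibre of $Z\to\C^m$ through
$x$ that equals $1$ at $x$ and $0$ elsewhere, and apply the theorem $m$
times. We obtain
\begin{equation}\label{low}
\mathcal K\ge c\,e^{ku}\qquad\text{on }\Omega_1 .
\end{equation}

Upper bounds come from the mean value inequality. If $x\in E_{\eps/8}$,
then by (a) the weight equals $1$ on $B(x,t)$. So
\begin{equation}\label{up}
\mathcal K\le C\eps^{-2m}\qquad\text{on }E_{\eps/8}.
\end{equation}
If $x\in\overline U$, then by (b) we have $u\circ P\le2$ on
$B(x,c_0t^2/2)$. Together with the Cauchy inequalities this gives
\begin{equation}\label{up2}
\sum_j\bigl(|h_j|^2+|dh_j|^2\bigr)\le C\eps^{-4m-4}e^{2k}
\qquad\text{on }\overline U .
\end{equation}
The constants in \eqref{low}--\eqref{up2} do not depend on $k$.

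By \eqref{low} and Dini's theorem there is $l$ such that
$\sum_{j\le l}|h_j|^2\ge\frac c2e^{k/2}$ on $\bd Y$. Put
$S=(1,\pi,h_1,\dots,h_l)$. By \eqref{up}, $|S|^2\le C\eps^{-2m}$ on
$E_{\eps/8}$. Since $\eps<1/2$, property (2) holds if
$\kappa=\kappa(X,L,D)$ is large enough.

For $x\in K$ we have
\[
c\,e^{ku(x)}\le\mathcal K(x)\le\sup_E\mathcal K\le C\eps^{-2m}.
\]
So $K\subset Y$, again for large $\kappa$. Fix such a $\kappa$. Then
(3) follows from \eqref{up2} and from the inequality $\delta>t^2$ on
$U$. \hfill$\square$

\section{Proof of Theorems \ref{T:env} and \ref{T:hull}}

\noindent{\it Proof of Theorem \ref{T:hull}.} Let $S$ be any
holomorphic map on $E_{\eps/8}$, and put $\mu=\sup_{E_{\eps/8}}|S|^2$.
We have $\Ex|\ma S|^2=(n+1)|S|^2$, and the volume of $E_{\eps/8}$ is
bounded. So the mean value inequality on $X$ gives
\begin{equation}\label{sup}
\Ex\sup_E\bigl(|S|^2+|\ma S|^2\bigr)\le C_1\eps^{-2n}\mu ,
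\end{equation}
where $C_1\ge1$ depends only on $X$ and $L$. Take $Y$, $U$ and $S$ from
Proposition \ref{P:map} with $D=48C_1$. Put $\nu=3C_1\eps^{-2n}\mu$.
Then $\nu\ge1$, and $|S|^2\ge16\nu$ on $\bd Y$. Since
$S=(1,\pi,\dots)$, it defines an immersion into projective space.

\medskip
\noindent{\it The volume.} In local coordinates let
$J=|\bd_1\pi\wedge\dots\wedge\bd_n\pi|^2$. The form $\ddc\log J$ is the
pull-back of a fixed form on $X$. So there is $C_0$ with
$2\,\ddc\log J\le C_0\,\ddc|\pi|^2$ on $U$. The function
\[
v=\log|S|^2+\log\frac{|S\wedge\bd_1S\wedge\dots\wedge\bd_nS|^2}{J}
+\log\frac{|\bd_1S\wedge\dots\wedge\bd_nS|^2}{J}+C_0|\pi|^2
\]
is well defined on $U$, and $\eta=\ddc v$ satisfies
$\eta\ge\beta+\gamma+\gamma'$. Each term of $v$ is non-negative,
because $1$ and $\pi$ are among the components of $S$. By property (3),
$v\le C|\log\eps|$. So property (1) gives
\[
\int_Y\eta^n\le CN|\log\eps|^n .
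\]

\medskip
\noindent{\it The handles.} By Lemma \ref{L:log}, Proposition
\ref{P:count} applies on $Y$ with $f=\log|S|^2$. The resulting function
\[
F=\log\bigl(|S|^2+|\ma S|^2\bigr)
\]
is strictly plurisubharmonic. By Markov's inequality, with probability
at least $2/3$ it is a Morse function on $Y$ with at most
$CN|\log\eps|^n$ critical points. By \eqref{sup}, with probability at
least $2/3$ we have $e^F\le\nu$ on $E$, and hence on $K$. Fix $\ma$
with both properties.

Choose a regular value $s\in(\log\nu,\log2\nu)$ of $F|_Y$ and put
\[
W=\{x\in Y:\ F(x)\le s\}.
\]
Since $e^F\ge16\nu$ on $\bd Y$, this set is compact. It is a Stein
domain that contains $K$ and has the required number of handles.

\medskip
\noindent{\it The sheets.} Let $p\in\pi(W)$ and $\sigma=\eps^C$, with
$C$ as in property (3). Let $V\subset X$ be the ball with centre $p$
and radius $\sigma$. For each $x\in W$ over $p$, lift $V$ to $\Omega$
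through $x$.

The lift lies in $Y$. Indeed, follow a lifted path of length less than
$\sigma$ from $x$. As long as it stays in $\overline Y$, we have
$|S|\le\sqrt{2\nu}+1<4\sqrt\nu$ on it. So it cannot reach $\bd Y$.
Moreover, the lifts through distinct points are disjoint.

The function $v_p=\log(1+|\pi-p|^2/\sigma^2)$ is plurisubharmonic, and
$0\le v_p\le C|\log\eps|$ on $U$. On each lift of $V$ we have
$\ddc v_p\ge(4\sigma^2)^{-1}\ddc|\pi|^2$. So each lift contributes at
least $c>0$ to $\int_Y(\ddc v_p)^n$. By property (1) there are at most
$CN|\log\eps|^n$ lifts. \hfill$\square$

\medskip
\noindent{\it Proof of Theorem \ref{T:env}.} Apply Theorem \ref{T:hull}
with $E=\bd G$ and $\Omega=\widetilde{G_\eps}$. Let $h$ be holomorphic
on $\Omega$. By the maximum principle $|h|\le\sup_E|h|$ on $G$. The
continuation of a function from $G$ to $\widetilde G$ takes no new
values, so the same bound holds on the image of $\widetilde G$. Thus
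this image lies in the hull of $E$, and hence in $W$. \hfill$\square$

\section{Stein fillings}

In this section constants depend only on $n$ and $A$. Put $M=\bd\Omega$.

On the union of the charts $\varphi_p(\B)$ the form $\ddc\rho$ is a
K\"ahler metric. In each chart it is uniformly equivalent to the
Euclidean metric. So the vector field $\nabla\rho/|\nabla\rho|^2$ for
this metric has bounded length in each chart. Hence there is
$\tau=\tau(n,A)\in(0,1)$ such that its flow identifies
$M\times[-\tau,\tau]$ with a collar of $M$, the trajectory of $p$
staying in $\varphi_p(\frac12\B)$. On the collar $\rho$ is the second
coordinate.

Let $\Omega'$ be the union of $\Omega$ and the interior of the collar.
It is a relatively compact strictly pseudoconvex domain in $X$, and
hence Stein. Choose $r=r(n,A)<1/8$ so small that $|\rho|<\tau/4$ on
each set $\varphi_p(4r\B)$. This set is connected and meets $M$, so it
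lies in $M\times(-\tau/4,\tau/4)$.

\medskip
\noindent{\it Proof of Proposition \ref{P:forms}.} Let $H$ be the
Hilbert space of square integrable holomorphic $n$-forms on $\Omega'$.
Its norm needs no metric. We first show that, at each point $z_0\in r\B$
of each chart, every $1$-jet of an $n$-form is attained by an element
of $H$ whose norm is at most $C$ times the Euclidean norm of the jet.

We use H\"ormander's estimate in the following form \cite{De}. Let
$\psi$ be plurisubharmonic on a Stein manifold. Let $\alpha$ be a
smooth $\bar\bd$-closed $(n,1)$-form with compact support in a chart on
which $\ddc\psi\ge\ddc|z|^2$. Then $\alpha=\bar\bd w$ for an
$(n,0)$-form $w$ with
\[
\int|w|^2e^{-\psi}\le C_n\int|\alpha|^2e^{-\psi},
\]
where the right-hand side is computed in the Euclidean metric of the
chart.

Put $\hat\rho=\max(\rho,-\tau/2)$ on the collar, and $\hat\rho=-\tau/2$
on the rest of $\Omega$. This function is plurisubharmonic on $\Omega'$,
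and $|\hat\rho|\le1$. Let $\chi$ be a fixed cut-off function with
compact support in $4r\B$ that equals $1$ on $3r\B$. For a large
constant $C_2$ the function
\[
\psi=C_2\hat\rho+(n+1)\chi\log|z-z_0|^2
\]
is plurisubharmonic on $\Omega'$ and satisfies $\ddc\psi\ge\ddc|z|^2$
on $4r\B$. It is at most $C$ everywhere, and at least $-C$ on the
support of $\bar\bd\chi$.

Let $\ell$ be an affine function and $dz=dz_1\wedge\dots\wedge dz_n$.
Solve $\bar\bd w=\bar\bd(\chi\ell\,dz)$ with the weight $\psi$. The
form $w$ is holomorphic near $z_0$. It vanishes there to second order,
because $|w|^2|z-z_0|^{-2n-2}$ is integrable. So $\chi\ell\,dz-w$ is an
element of $H$ with the same $1$-jet as $\ell\,dz$, and its norm
satisfies the required bound.

Let $(s_j)$ be an orthonormal basis of $H$. On the dual of the bundle
of $1$-jets of $n$-forms consider the Hermitian form
\[
\xi\mapsto\sum_j|\xi(j^1s_j)|^2 .
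\]
It is positive definite on $\Omega'$, since $X$ is Stein and global
$n$-forms on $X$ generate all $1$-jets. By what we have just proved, it
is bounded below by a positive constant on $r\B$ in each chart. The
series converges locally uniformly. So some partial sum, over $j\le q$,
is at least half of the whole sum on the compact set
$\Omega\cup(M\times[0,\tau/4])$.

Put $S=(s_0,\dots,s_q)$, and write it in the frame $dz$ of a chart. The
Gram matrix of $S,\bd_1S,\dots,\bd_nS$ is bounded below on $r\B$. By
the mean value inequality and the Cauchy inequalities, $S$ and its
derivatives up to order three are bounded on $r\B$, independently of
$q$. The assertions about $\beta$ and $\gamma$ follow from their
definitions. \hfill$\square$

\medskip
\noindent{\it Proof of Proposition \ref{P:wang}.} We follow the method
of \cite{W}. Put $V=\int_\Omega\eta^n$, and let
$d\mu=\theta\wedge\eta^{n-1}$, a positive measure on $M$. Solve the
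Dirichlet problem
\[
\ddc v\wedge\eta^{n-1}=\eta^n,\qquad v|_M=0 .
\]
The solution is smooth on $\overline\Omega$. Write $v=h\rho$, so that
$d^cv|_M=h\theta$. By Stokes' theorem
\[
V=\int_Mh\,d\mu,\qquad
\int_\Omega(\ddc v)^2\wedge\eta^{n-2}
=\int_Mh^2\,\theta\wedge d\theta\wedge\eta^{n-2}
\ge\lambda^{-1}\int_Mh^2\,d\mu .
\]
The real $(1,1)$-form $\ddc v-\eta$ is primitive. Therefore
$(\ddc v-\eta)^2\wedge\eta^{n-2}\le0$ pointwise. Integrating this gives
$\int_\Omega(\ddc v)^2\wedge\eta^{n-2}\le V$. By the Cauchy--Schwarz
inequality,
\[
V^2\le\mu(M)\int_Mh^2\,d\mu\le\lambda\,\mu(M)\,V .
\]
It remains to note that
$\mu(M)\le\lambda^{n-1}\int_M\theta\wedge(d\theta)^{n-1}$.
\hfill$\square$

\medskip
\noindent{\it Proof of Theorem \ref{T:fill}.} Take $S$ from Proposition
\ref{P:forms}, and put $\eta=\beta+\gamma$. This is a K\"ahler form
near $\overline\Omega$, and $\eta\le C\ddc\rho$ along $M$. By
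Proposition \ref{P:wang},
\[
\int_\Omega\eta^n\le C\int_M\theta\wedge(d\theta)^{n-1}.
\]

Choose $\tau'=\tau'(n,A)\in(0,\tau)$ such that $M\times[-\tau',0]$ is
covered by the sets $\varphi_p(r\B)$. Fix a smooth non-decreasing
function $\phi$ on $(-\infty,0)$ that vanishes for $s\le-\tau'$ and
equals $-\log(-s)$ for $s\ge-\tau'/2$. Then
$|\phi''|\le C(1+\phi')^2$. Put $f=\phi(\rho)$ on $M\times[-\tau',0)$,
and $f=0$ on the rest of $\Omega$. On $M\times[-\tau',0)$ we have
\[
\nabla^2f=\phi''\,d\rho\otimes d\rho+\phi'\,\nabla^2\rho,\qquad
|df|_\beta\ge c\,\phi' .
\]
By Definition \ref{D:bg} and Proposition \ref{P:forms}, both $d\rho$
and $\nabla^2\rho$ are bounded there with respect to $\beta$. So
\eqref{hess} holds on $\Omega$ with $A_0=A_0(n,A)$.

Proposition \ref{P:count} gives a Morse function $F$ on $\Omega$ with
at most $C\int_\Omega\eta^n$ critical points. The difference $F-f$ is
smooth on $\overline\Omega$. So near $M$ the function $F$ increases
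strictly along the collar and tends to $+\infty$. A large sublevel set
of $F$ is therefore diffeomorphic to $\overline\Omega$, and $F$ gives
the handle decomposition. \hfill$\square$

\section{Proof of Lemma \ref{L:cover} and of the corollaries}

\noindent{\it Proof of Lemma \ref{L:cover}.} Each point of $E_{\eps/4}$
is the centre of a coordinate ball which is a cell in $E_{\eps/2}$ and
contains the metric ball of radius $c\eps$ about that point. Take the
cells at the points of a maximal $c\eps$-separated subset of
$E_{\eps/4}$. They cover $E_{\eps/4}$. This set lies in $N$ balls of
radius $2\eps$, so by comparison of volumes there are at most $CN$
cells.

Now let $E$ be a compact $C^2$ hypersurface. Constants may depend on
$E$, and we work in finitely many coordinate charts. Locally the signed
distance $\varrho$ to $E$ is of class $C^2$. To $x\in E_{\eps/4}$ attach
the complex ellipsoid with centre $x$ that has radius $c\sqrt\eps$
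along $\ker\bd\varrho(x)$ and radius $c\eps$ in the orthogonal
direction. By Taylor's formula the doubled ellipsoid lies in
$E_{\eps/2}$ if $c$ is small. So the ellipsoid is a cell.

If two of these ellipsoids meet, their complex tangent directions
differ by $O(\sqrt\eps)$. Hence, after shrinking all of them by a fixed
factor, two shrunken ellipsoids can meet only if the centre of each
lies in the original ellipsoid of the other. Choose a maximal disjoint
family of shrunken ellipsoids. The corresponding cells cover
$E_{\eps/4}$. Each member of the family has volume at least
$c\eps^{n+1}$, while $E_{\eps/2}$ has volume $O(\eps)$. So the family
has $O(\eps^{-n})$ members. \hfill$\square$

\medskip
\noindent{\it Proof of Corollaries \ref{C:env} and \ref{C:smooth}.} The
map in (1) factors through $H_*(W)$, whose dimension is at most the
number of handles. The set $W$ lies over $X\cap\{|z|<R\}$, so the bound
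for its sheets gives (2). In (3), the function $f$ extends to
$\widetilde{G_\eps}$, and the continuation of $f|_G$ to $\widetilde G$
is the pull-back of this extension. So over a point it takes at most as
many values as $W$ has sheets. Corollary \ref{C:smooth} follows by the
second part of Lemma \ref{L:cover}. \hfill$\square$

\medskip
\noindent{\it Proof of Corollary \ref{C:poly}.} Let $\Omega$ be the
interior of the polynomial hull of $\overline{E_\eps}$. It contains
$E_\eps$. Polynomial hulls commute with translations, so the polynomial
hull of a compact subset of $\Omega$ is again a compact subset of
$\Omega$. Hence $\Omega$ is Stein. By the Oka--Weil theorem, the
polynomial hull of $E$ is its $\mathcal O(\Omega)$-hull. Apply Theorem
\ref{T:hull} and Lemma \ref{L:cover}. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BV}
R.~\.I.~Baykur, J.~Van Horn-Morris, \emph{Families of contact
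3-manifolds with arbitrarily large Stein fillings}, J. Differential
Geom. \textbf{101} (2015), 423--465.

\bibitem{BT}
E.~Bedford, B.~A.~Taylor, \emph{A new capacity for plurisubharmonic
functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem{BPPSS}
L.~Buhovsky, I.~Polterovich, L.~Polterovich, E.~Shelukhin,
V.~Stojisavljevi\'c, \emph{Persistent transcendental B\'ezout
theorems}, arXiv:2307.02937.

\bibitem{BFGK}
G.~Buzzard, J.~E.~Forn\ae ss, E.~A.~Gavosto, S.~G.~Krantz, \emph{The
several complex variables problem list}, arXiv:math/9509202.

\bibitem{CL}
S.-S.~Chern, R.~K.~Lashof, \emph{On the total curvature of immersed
manifolds. II}, Michigan Math. J. \textbf{5} (1958), 5--12.

\bibitem{De}
J.-P.~Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\bd$
d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une
vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup.
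\textbf{15} (1982), 457--511.

\bibitem{DG}
F.~Docquier, H.~Grauert, \emph{Levisches Problem und Rungescher Satz
f\"ur Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann.
\textbf{140} (1960), 94--123.

\bibitem{DSZ}
M.~R.~Douglas, B.~Shiffman, S.~Zelditch, \emph{Critical points and
supersymmetric vacua I}, Comm. Math. Phys. \textbf{252} (2004),
325--358.

\bibitem{Ep}
C.~L.~Epstein, \emph{Cobordism, relative indices and Stein fillings},
arXiv:0705.1702.

\bibitem{Fi}
S.~Finski, \emph{Metric entropy of the space of holomorphic functions},
arXiv:2607.18890.

\bibitem{FZ}
J.~E.~Forn\ae ss, W.~R.~Zame, \emph{Riemann domains and envelopes of
holomorphy}, Duke Math. J. \textbf{50} (1983), 273--283.

\bibitem{HP}
S.~Hazra, E.~Porten, \emph{Truncated tube domains with multi-sheeted
envelope}, arXiv:2306.00441.

\bibitem{H}
L.~H\"ormander, \emph{An introduction to complex analysis in several
variables}, third edition, North-Holland, Amsterdam, 1990.

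\bibitem{J}
B.~J\"oricke, \emph{Envelopes of holomorphy and holomorphic discs},
Invent. Math. \textbf{178} (2009), 73--118; arXiv:0811.0140.

\bibitem{Ke}
H.~Kerner, \emph{\"Uberlagerungen und Holomorphieh\"ullen}, Math. Ann.
\textbf{144} (1961), 126--134.

\bibitem{Ko}
S.~Kobayashi, \emph{Geometry of bounded domains}, Trans. Amer. Math.
Soc. \textbf{92} (1959), 267--290.

\bibitem{LV}
Y.~Laszlo, C.~Viterbo, \emph{Estimates of characteristic numbers of
real algebraic varieties}, arXiv:math/0412250.

\bibitem{La}
O.~Lazarev, \emph{Simplifying Weinstein Morse functions}, Geom. Topol.
\textbf{24} (2020), 2603--2646.

\bibitem{LMY}
T.-J.~Li, C.~Y.~Mak, K.~Yasui, \emph{Calabi--Yau caps, uniruled caps
and symplectic fillings}, arXiv:1412.3208.

\bibitem{OT}
T.~Ohsawa, K.~Takegoshi, \emph{On the extension of $L^2$ holomorphic
functions}, Math. Z. \textbf{195} (1987), 197--204.

\bibitem{Ro}
H.~Rossi, \emph{On envelopes of holomorphy}, Comm. Pure Appl. Math.
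\textbf{16} (1963), 9--17.

\bibitem{Roy}
H.~L.~Royden, \emph{One-dimensional cohomology in domains of
holomorphy}, Ann. of Math. \textbf{78} (1963), 197--200.

\bibitem{Si}
Y.-T.~Siu, \emph{Every Stein subvariety admits a Stein neighborhood},
Invent. Math. \textbf{38} (1976), 89--100.

\bibitem{St}
A.~I.~Stipsicz, \emph{On the geography of Stein fillings of certain
3-manifolds}, Michigan Math. J. \textbf{51} (2003), 327--337.

\bibitem{W}
X.~Wang, \emph{An integral formula in K\"ahler geometry with
applications}, arXiv:1408.2624.

\end{thebibliography}
\end{document}
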